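\documentclass[twoside]{article}

\usepackage[margin=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ap}{{\operatorname{AP}}}
\newcommand{\p}{{\operatorname{P}}}
\newcommand{\wap}{{\operatorname{WAP}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\cont}{\mathfrak{c}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\large
\title{Universality of the measure algebra and of its\\ weakly almost periodic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $\sigma$-compact locally compact group, and let $K_\wap$ be the compact semigroup which arises as the character space of $\wap(M(G))$. We show that, precisely when $G$ has no open abelian subgroup, every unital Banach algebra of cardinality at most the continuum is a quotient of $M(G)$, and every compact semitopological monoid with zero, of density at most the continuum, is a quotient of $K_\wap$. The proof decomposes $M(G)$ into an ideal and a family of bands indexed by a free monoid. A commutative version holds whenever $G$ is non-discrete, and implies that Bohr's approximation theorem fails for $M(G)$. We also determine when the characters of $M(G)$ span a dense subspace of $\ap(M(G))$. This answers questions of Daws, and of Dales, Lau and Strauss, about Taylor's structure semigroup. Finally, we show that $K_\wap$ determines $G$.
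\end{abstract}

\section{Introduction}

In \cite{daws1,daws2}, Daws showed that the weakly almost periodic functionals on the measure algebra $M(G)$ of a locally compact group form a C$^*$-algebra $C(K_\wap)$, and that $K_\wap$ is a compact semitopological semigroup. The almost periodic functionals likewise give a compact topological semigroup $K_\ap$. For discrete $G$ these are the classical compactifications, so that $K_\ap$ is a group, and is understood through finite-dimensional representations. The main problem left by \cite{daws2} is to say what these semigroups are when $G$ is not discrete. Neufang \cite{neufang} has since shown that each carries a unique invariant mean, just as in the discrete case.

In this paper, we show that both semigroups, and the algebra $M(G)$ itself, are universal. Let $G$ be $\sigma$-compact with no open abelian subgroup; any connected non-abelian group will do. Write $\cont=2^{\aleph_0}$. Then \emph{every unital Banach algebra of cardinality at most $\cont$ is isometrically a quotient of $M(G)$}. Furthermore, \emph{every compact semitopological monoid with zero, of density at most $\cont$, is a quotient of $K_\wap$}, and is a quotient of $K_\ap$ if its product is jointly continuous. Each of these properties characterises the absence of an open abelian subgroup (Theorem~\ref{main}), and for second countable groups the bound $\cont$ is best possible. So the measure algebra of $SO(3)$, or of the Heisenberg group, maps onto every separable unital Banach algebra, and onto $\mc B(\ell^2)$. We do not construct $K_\wap$ explicitly, and the theorem suggests that no simple construction should be expected. However, for groups such as $SL_n(\mathbb R)$ we obtain a complete list of its quotients.

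The closest earlier work is that of Varopoulos \cite{var}. For abelian $G$, he used an independent Cantor set to split $M(G)$ into an ideal and a subalgebra built from symmetric tensors; for abelian groups, the commutative version of our theorem is in essence his. For arbitrary non-discrete groups, Dales, Ghahramani and Helemskii \cite{dgh} used a Cantor set which is null for all products of continuous measures to construct point derivations. This gives the quotient $\mathbb C[x]/(x^2)$. To go further one must handle products $g_0k_1g_1\cdots k_ng_n$, where the $k_i$ lie in the Cantor set and the $g_i$ are arbitrary elements of $G$, which can no longer be collected into one translation. We replace algebraic independence by a metric condition. Every branching of our Cantor set takes place at a scale of its own, so that the distance between two nearby products tells us where their factors first differ, whatever the $g_i$ may be.

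In the next section we introduce gradings of $M(G)$. We build the Cantor set in Section~\ref{sec:cantor}, decompose $M(G)$ in Section~\ref{sec:decomp}, and deduce universality in Section~\ref{sec:quot}.

Section~\ref{sec:structure} concerns Taylor's structure semigroup $S(G)$, see \cite{taylor}. Dales, Lau and Strauss \cite{DLS} asked whether $S(G)=K_\ap$. Daws \cite[Section~3.1]{daws2} placed between these a semigroup $K_\p$, defined by finite-dimensional representations, and asked whether $S(G)=K_\p$ for abelian $G$, and whether $K_\p=K_\ap$. We show that $S(G)\neq K_\p$ for every non-discrete group, and that $K_\p\neq K_\ap$ for every non-discrete group which is $\sigma$-compact or abelian. In the final section we show that $K_\wap$ determines $G$.

\section{Gradings of the measure algebra}

We first fix notation, and recall what we need from \cite{daws2}. A functional $F$ on a Banach algebra $\mc A$ lies in $\wap(\mc A)$, respectively $\ap(\mc A)$, if the map $\mc A\rightarrow\mc A^*$, $a\mapsto a\cdot F$, is weakly compact, respectively compact. Both properties are preserved by adjoints of bounded homomorphisms. The space $\wap(M(G))=C(K_\wap)$ is a unital C$^*$-subalgebra of $M(G)^*=C_0(G)^{**}$. With the Arens product, its dual $M(K_\wap)$ is a \emph{dual Banach algebra}: the product is separately weak$^*$-continuous. The canonical map $M(G)\rightarrow M(K_\wap)$ is a homomorphism with weak$^*$-dense range, and the product of $K_\wap$ is that of point masses. The same holds for $K_\ap$.

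Other dual Banach algebras are $M(G)$, and $M(\Sigma)$ for a compact semitopological semigroup $\Sigma$. We shall often use that a weak$^*$-continuous linear map between dual Banach algebras is multiplicative as soon as it is so on a weak$^*$-dense subalgebra. Compact spaces are Hausdorff, units of Banach algebras have norm one, and a \emph{quotient} of a compact semigroup is its image under a continuous homomorphism.

A \emph{band} is a closed subspace of $M(G)$ which contains, with any $\mu$, all $\lambda\ll|\mu|$. The band generated by a family of probability measures consists of the measures which are absolutely continuous with respect to a countable convex combination of them. For example, $M(G)$ is the sum of the bands $\ell^1(G)$ and $M_c(G)$ of atomic and of continuous measures. We write $\mu^*(E)=\overline{\mu(E^{-1})}$.

Let $S$ be a monoid. An \emph{$S$-grading} of $M(G)$ is a decomposition of $M(G)$ as the $\ell^1$-sum of non-zero, mutually singular bands $(M_s)_{s\in S}$ with
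\[ \ell^1(G)\subseteq M_1, \qquad M_s*M_t\subseteq M_{st} \qquad (s,t\in S). \]
Writing $\mu_s$ for the component of $\mu$ in $M_s$, we get a homomorphism
\[ \Pi:M(G)\rightarrow\ell^1(S), \qquad \Pi(\mu)=\sum_{s\in S}\mu_s(G)\delta_s, \]
which maps the closed unit ball onto the closed unit ball. Its adjoint sends the indicator of $s$ to the projection of $M(G)^*$ associated with $M_s$. So $\Pi^*:\ell^\infty(S)\rightarrow M(G)^*$ is an injective unital $*$-homomorphism.

\begin{lemma}\label{semigp}
Let $\Sigma$ be a compact semitopological monoid, with a dense submonoid $S$. If $M(G)$ has an $S$-grading, then $\Sigma$ is a quotient of $K_\wap$. If also $\Sigma$ is topological, then it is a quotient of $K_\ap$.
\end{lemma}
\begin{proof}
For $f\in C(\Sigma)$, the function $f|_S$ is weakly almost periodic, see \cite[Section~4.2]{BJM}, and so lies in $\wap(\ell^1(S))$. Thus $f\mapsto\Pi^*(f|_S)$ is an injective unital $*$-homomorphism $C(\Sigma)\rightarrow C(K_\wap)$, and gives a continuous surjection $K_\wap\rightarrow\Sigma$. The adjoint $M(K_\wap)\rightarrow M(\Sigma)$ agrees with $\Pi$ on $M(G)$, and so is multiplicative. The almost periodic case is identical.
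\end{proof}

\begin{lemma}\label{perm}
Suppose that $M(H)$ has an $S$-grading. Then $M(H)$ is graded by every homomorphic image of $S$. Furthermore, $M(G)$ has an $S$-grading if $H$ is the quotient of $G$ by a compact normal subgroup, or if $G$ is abelian and $H$ is an open subgroup.
\end{lemma}
\begin{proof}
For the first claim, sum the bands over each fibre. For a quotient map $q:G\rightarrow H$, use the bands $\{\mu : q_*|\mu|\in M_s\}$. They are non-zero, as positive measures lift, and they multiply correctly, as $|\lambda*\mu|\leq|\lambda|*|\mu|$. For any $\mu$, the countably many non-zero components of $q_*|\mu|$ are carried by disjoint Borel sets, whose inverse images decompose $\mu$. For an open subgroup, use the band generated by all translates of $M_s$. These bands are mutually singular, as each $M_s$ is invariant under translation by $H$.
\end{proof}

\section{A Cantor set}\label{sec:cantor}

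In this section $G$ is second countable and non-discrete. By Struble's theorem, see \cite[Section~2.B]{CH}, its topology is given by a left invariant metric $d$ whose closed balls are compact. Set $|g|=d(e,g)$, so that $|gh|\leq|g|+|h|$ and $|g^{-1}|=|g|$. Let $Z$ be the normal subgroup consisting of the elements whose centraliser is open.

\begin{lemma}\label{haar}
Suppose that $G$ has no open abelian subgroup. Then $Z$ is Haar null. For $t\in G\setminus Z$ and $g\in G$, all fibres of the maps $b\mapsto b^{-1}tb$ and $b\mapsto bgb$ are Haar null.
\end{lemma}
\begin{proof}
A closed subgroup is either open or null. Now $Z$ is the union of the centralisers of the balls of radius $1/n$ about $e$. If one of these centralisers were open, its intersection with the ball would generate an open abelian subgroup. So $Z$ is null. The non-empty fibres of $b\mapsto b^{-1}tb$ are cosets of the centraliser of $t$, and so are null.

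As $bgb=u$ means that $(bg)^2=ug$, it remains to show that each set $A=\{x:x^2=c\}$ is null. If not, then $A\cap t^{-1}A$ is non-null for all $t$ near $e$, and hence for some $t\notin Z$. For $x$ in this set, $txtx=x^2$, and so $x^{-1}tx=t^{-1}$. This contradicts the previous paragraph.
\end{proof}

\begin{lemma}\label{sample}
Let $V\subseteq G$ be non-empty, open and relatively compact, let $D$ be a compact metric space, and let $\phi:D\times G\rightarrow G$ be continuous. Suppose that all fibres of the maps $\phi(t,\cdot)$ are Haar null. Then there are distinct points $b_1,\ldots,b_n\in V$, with $n\geq4$ even, such that none of these fibres contains more than $n/4$ of the points.
\end{lemma}
\begin{proof}
Let $m$ be Haar measure, restricted to $V$ and normalised. By sampling independently from $m$, we find distinct $b_1,b_2,\ldots\in V$ with $m_n=n^{-1}\sum_{i\leq n}\delta_{b_i}\rightarrow m$ weak$^*$. Suppose that for each even $n\geq4$ there are $t_n,u_n$ with $m_n\{b:\phi(t_n,b)=u_n\}>1/4$. By compactness, $t_n\rightarrow t$ and $u_n\rightarrow u$ along a subsequence. For $\eta>0$, the closed set $\{b\in\overline V : d(\phi(t,b),u)\leq\eta\}$ then has $m_n$-measure greater than $1/4$ for infinitely many $n$, and so has $m$-measure at least $1/4$. Letting $\eta\rightarrow0$ gives a fibre which is not null.
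\end{proof}

\begin{proposition}\label{cantor}
There are a compact set $C\subseteq\{g:|g|\leq1\}$, non-empty relatively clopen subsets $C_1=C,C_2,C_3,\ldots$, called \emph{cells}, and numbers $s_j>0$, with the following properties.
\begin{enumerate}
\item\label{c:tree} Each cell is the disjoint union of an even number, at least four, of cells of larger index, called its \emph{children}. Each cell other than $C_1$ is a child of exactly one cell.
\item\label{c:scale} If $k,k'\in C_j$ and $|g|\leq j$, then $|gk^{-1}k'g^{-1}|\leq s_j/j$. If also $k$ and $k'$ lie in different children of $C_j$, then $|gk^{-1}k'g^{-1}|>2s_{j+1}$.
\item\label{c:quarter} Suppose that $G$ has no open abelian subgroup, and let $|g|\leq j$ and $u\in G$. Then $\{b:bgb=u\}$ meets at most a quarter of the children of $C_j$. The same holds for
\[ \{ b : b^{-1}(ga^{-1}a'g^{-1})b=u \} \]
whenever $a,a'\in C\setminus C_j$ and no cell of index greater than $j$ contains both $a$ and $a'$.
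\end{enumerate}
\end{proposition}
\begin{proof}
We proceed by induction. At the start of step $j$ we have a number $s_j$, an integer $m\geq j$, and non-empty open sets $U_j,\ldots,U_m$ with disjoint compact closures. To begin, let $j=m=1$ and $s_1=1$, and let $U_1$ be the open unit ball.

At step $j$, choose a non-empty open $V\subseteq U_j$ so small that the first inequality in (\ref{c:scale}) holds for $k,k'\in\overline V$. Choose $x_i\in U_i$ for $j<i\leq m$, and distinct points $x_{m+1},\ldots,x_{m+n}\in V$, with $n\geq4$ even. If $G$ has no open abelian subgroup, we make these choices as follows. As $Z$ is null, we may take $x_{j+1},\ldots,x_m$ in different cosets of $Z$. By Lemmas~\ref{haar} and~\ref{sample}, we may then arrange that none of the maps
\[ b\mapsto bgb, \qquad b\mapsto b^{-1}(gx_i^{-1}x_lg^{-1})b \qquad (|g|\leq j,\ j<i,l\leq m,\ i\neq l) \]
is constant on more than $n/4$ of the points $x_{m+1},\ldots,x_{m+n}$. As $g$ ranges over a compact set, this is an open condition on the tuple $(x_{j+1},\ldots,x_{m+n})$.

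Now choose open neighbourhoods $U'_i$ of the $x_i$, with disjoint closures, such that $U_i'\subseteq U_i$ for $i\leq m$ and $U_i'\subseteq V$ for $i>m$. If $G$ has no open abelian subgroup, take them so small that the above condition holds throughout $\prod_i\overline{U_i'}$. Declare $m+1,\ldots,m+n$ to be the children of $j$. By compactness, there is $s_{j+1}>0$ such that the second inequality in (\ref{c:scale}) holds for $k,k'$ in the closures of two different sets $U_i'$ with $i>m$. We pass to step $j+1$ with the sets $U'_{j+1},\ldots,U'_{m+n}$.

Let $C$ be the intersection, over all steps, of the decreasing compact sets $\overline{U_j}\cup\cdots\cup\overline{U_m}$. Let $C_i=C\cap\overline{U_i}$; this is non-empty by compactness, and is the same at every step at which $U_i$ is defined. Then (\ref{c:tree}) and (\ref{c:scale}) are clear. So is (\ref{c:quarter}), because at step $j$ the points $a,a'$ lie in $\overline{U_i'}$ and $\overline{U_l'}$ for some distinct $i,l$ with $j<i,l\leq m$.
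\end{proof}

Notice that $s_{j+1}<s_j/2$, and that $C_j$ has diameter at most $s_j$. Two cells are nested or disjoint, and each point of $C$ lies in infinitely many cells, which form a base of neighbourhoods of it in $C$.

Divide the children of each cell into two equal halves, labelled $0$ and $1$. For $\alpha\in\{0,1\}^{\mathbb N}$, define a probability measure $\sigma_\alpha$ on $C$ by sharing the mass of each cell of the $r$th generation equally among those of its children which have label $\alpha(r)$. The measures $\sigma_\alpha$ are continuous, and have pairwise disjoint supports.

\begin{lemma}\label{null}
Suppose that $G$ has no open abelian subgroup. Let $g,u\in G$, and let $t$ be a conjugate of $a^{-1}a'$, where $a,a'\in C$ are distinct. Then $\{b:bgb=u\}$ and $\{b:b^{-1}tb=u\}$ are null for every $\sigma_\alpha$.
\end{lemma}
\begin{proof}
Let $R$ be either set. Each point of $C\setminus\{a,a'\}$ lies in a cell $P$, missing $a$ and $a'$, whose index is so large that Proposition~\ref{cantor}(\ref{c:quarter}) applies to $R$ and to every cell contained in $P$. The total mass of the descendants of $P$ which meet $R$ is then at least halved from each generation to the next. So $\sigma_\alpha(R\cap P)=0$, and there are only countably many cells.
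\end{proof}

\section{Decomposing the measure algebra}\label{sec:decomp}

We keep the notation of the previous section. Let $\mathbb F$ be the free monoid on the letters $(\alpha,\epsilon)$, where $\alpha\in\{0,1\}^{\mathbb N}$ and $\epsilon=\pm1$. It has an involution $w\mapsto w^*$, which reverses a word and changes all the signs. For $w=(\alpha_1,\epsilon_1)\cdots(\alpha_n,\epsilon_n)$, let $\omega_w=\sigma_{\alpha_1}\times\cdots\times\sigma_{\alpha_n}$. A \emph{$w$-map} is a map of the form
\[ W:C^n\rightarrow G, \qquad W(k)=g_0k_1^{\epsilon_1}g_1\cdots k_n^{\epsilon_n}g_n, \]
where $g_0,\ldots,g_n\in G$. Let $N_w$ be the band generated by the measures $W_*\omega_w$, as $W$ varies over all $w$-maps. Clearly
\[ N_1=\ell^1(G), \qquad N_w*N_v\subseteq N_{wv}, \qquad N_w^*=N_{w^*}. \]
Let $J$ be the band of measures which are singular to every $N_w$. We shall show that $J$ is an ideal, and decide when two of the $N_w$ are mutually singular.

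\subsection{Reading off cells from distances}

A \emph{box} for $W$ is a product $Q=Q_1\times\cdots\times Q_n$ of pairwise disjoint cells, each of index at least $n+\sum_i|g_i|$. There are countably many boxes, and they cover the tuples with distinct entries, which form a set of full $\omega_w$-measure. For $x\in G$ with $0<|x|\leq s_1$, define a cell $[x]$ by
\[ [x]=C_j \quad\text{where}\quad s_{j+1}<|x|\leq s_j. \]
The point of the next lemma is that this definition does not involve $W$.

\begin{lemma}\label{scale}
Let $Q$ be a box for $W$, let $k,k'\in Q$ be distinct, and set $z=W(k)$ and $z'=W(k')$. Then $z\neq z'$. There is an index $i$ with $k_i\neq k_i'$ such that $[z^{-1}z']$ and $[z'z^{-1}]$ both equal the smallest cell containing $k_i$ and $k_i'$. In particular, this cell lies in $Q_i$.
\end{lemma}
\begin{proof}
For each $l$ with $k_l\neq k_l'$, let $j_l$ be the index of the smallest cell containing both points. These cells lie in the disjoint sets $Q_l$, so the $j_l$ are distinct, and all are at least $n+\sum_r|g_r|$. Let $j=j_i$ be the least of them.

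Pass from $k$ to $k'$ by changing one coordinate at a time. This writes $z^{-1}z'$, and also $z'z^{-1}$, as a product with one factor $h_l(k_l^{-1}k_l')^{\pm1}h_l^{-1}$ for each $l$, where $|h_l|\leq n+\sum_r|g_r|$. By Proposition~\ref{cantor}(\ref{c:scale}), the $i$th factor has length in $(2s_{j+1},s_j/n]$, and every other factor has length at most $s_{j+1}/n$. So the product has length in $(s_{j+1},s_j]$, as required.
\end{proof}

Thus $W$ is a homeomorphism of $Q$ onto $W(Q)$. We shall also use the following consequence of Fubini's theorem and the continuity of the $\sigma_\alpha$: for each $i$, a set of positive $\omega_w$-measure contains two points which differ in the $i$th coordinate only.

\begin{proposition}\label{unique}
Suppose that $N_w\cap N_v\neq\{0\}$. Then $v$ is obtained from $w$ by permuting the letters and changing signs. If $G$ has no open abelian subgroup, then $v=w$.
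\end{proposition}
\begin{proof}
There are a $w$-map $W$ with a box $Q$, a $v$-map $W'$ with a box $Q'$, and a non-zero positive measure $\lambda$ which is absolutely continuous with respect to both $W_*(\omega_w|_Q)$ and $W'_*(\omega_v|_{Q'})$. For $z\in W(Q)\cap W'(Q')$, write $z=W(k(z))=W'(k'(z))$ with $k(z)\in Q$ and $k'(z)\in Q'$. Then $k_*\lambda\ll\omega_w$ and $k'_*\lambda\ll\omega_v$.

We claim that, almost everywhere, each $k_i(z)$ is an entry of $k'(z)$. If not, there are a cell $P\subseteq Q_i$ and a set $\Omega$ with $\lambda(\Omega)>0$ such that, for $z\in\Omega$, the cell $P$ contains $k_i(z)$ but no entry of $k'(z)$. Choose $z,\tilde z\in\Omega$ such that $k(z)$ and $k(\tilde z)$ differ in the $i$th coordinate only. Lemma~\ref{scale}, applied to $W$, shows that $[z^{-1}\tilde z]\subseteq P$. Applied to $W'$, it shows that $[z^{-1}\tilde z]$ contains an entry of $k'(z)$, a contradiction.

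By symmetry, $k(z)$ and $k'(z)$ have the same entries almost everywhere. So $w$ and $v$ have the same length $n$, and there is a permutation $\pi$ such that $k'_l(z)=k_{\pi(l)}(z)$ for all $l$, on a set of positive measure. As the $\sigma_\alpha$ have disjoint supports, the first assertion follows. Furthermore, the equation
\begin{equation}\label{eq:law} W(k_1,\ldots,k_n)=W'(k_{\pi(1)},\ldots,k_{\pi(n)}) \end{equation}
holds on a set of positive $\omega_w$-measure.

Now let $G$ have no open abelian subgroup. Suppose that some variable $b$ has opposite signs on the two sides of (\ref{eq:law}). Fixing the other variables suitably, we get an equation $pbq=p'b^{-1}q'$ which holds on a set of positive measure for some $\sigma_\alpha$. This says that $b(p'^{-1}p)b=q'q^{-1}$, contrary to Lemma~\ref{null}. So the signs agree.

If $\pi$ is not the identity, then two variables $a,b$ occur in opposite orders on the two sides. Fixing the others, we get an equation
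\[ p_0a^\epsilon p_1b^\eta p_2=q_0b^\eta q_1a^\epsilon q_2 \]
which holds on a set of positive measure for some $\sigma_\alpha\times\sigma_\beta$. By Fubini's theorem, there are distinct $a,a'\in C$ such that it holds at both $(a,b)$ and $(a',b)$ for a set of $b$ of positive $\sigma_\beta$-measure. Put $c=a^{-\epsilon}a'^{\epsilon}$, which is conjugate to $a^{-1}a'$ or to $a'^{-1}a$. Multiplying the inverse of the first equation by the second gives
\[ p_2^{-1}b^{-\eta}p_1^{-1}cp_1b^\eta p_2=q_2^{-1}cq_2. \]
For either sign $\eta$, this has the form $b^{-1}tb=u$, where $t$ and $u$ are fixed conjugates of $c$. This again contradicts Lemma~\ref{null}. Hence $v=w$.
\end{proof}

\subsection{The complementary ideal}

\begin{proposition}\label{ideal}
The band $J$ is a two-sided ideal in $M(G)$, and contains $L^1(G)$.
\end{proposition}
\begin{proof}
Let $\lambda,\rho$ be positive measures with $\lambda*\rho\notin J$. We shall show that $\lambda\notin J$. Then $J$ is a right ideal, and hence an ideal, as $J^*=J$.

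There are a $w$-map $W$, a box $Q$, and a Borel set $\Omega\subseteq W(Q)$ such that $(\lambda*\rho)|_\Omega$ is non-zero and absolutely continuous with respect to $W_*(\omega_w|_Q)$. Let $\tau=\lambda\times\rho$ and $E=\{(x,y):xy\in\Omega\}$, so that $\tau(E)>0$. Define a continuous map $k:E\rightarrow Q$ by $W(k(x,y))=xy$. Then
\begin{equation}\label{eq:ac} k_*(\tau|_E)\ll\omega_w. \end{equation}
Our aim is to show that, after shrinking $E$, each coordinate of $k$ depends on $x$ alone or on $y$ alone.

For a Borel set $D\subseteq G\times G$, write $D^y=\{x:(x,y)\in D\}$ and $D_x=\{y:(x,y)\in D\}$. If $\tau(D)>0$, then there are $x_0,y_0$ with
\begin{equation}\label{eq:rect} \tau\big(D\cap(D^{y_0}\times D_{x_0})\big)>0, \end{equation}
because the integral of the left-hand side over $(x_0,y_0)$ is $\int_D\rho(D_x)\lambda(D^y)\,d\tau(x,y)>0$.

Consider Borel sets $X,Y\subseteq G$ and sets $A,B\subseteq\{1,\ldots,n\}$ such that $\tau(E\cap(X\times Y))>0$, and such that
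\begin{itemize}
\item for distinct $x,x'\in X$, the cell $[x'x^{-1}]$ is defined and lies in $Q_i$ for some $i\in A$;
\item for distinct $y,y'\in Y$, the cell $[y^{-1}y']$ is defined and lies in $Q_i$ for some $i\in B$.
\end{itemize}
Such sets exist. Indeed, $x'x^{-1}=(x'y)(xy)^{-1}$ and $y^{-1}y'=(xy)^{-1}(xy')$, so by Lemma~\ref{scale} and (\ref{eq:rect}) we may take $X$ and $Y$ to be sections of $E$, and $A=B=\{1,\ldots,n\}$. Fix a choice with $|A|+|B|$ minimal, replace $E$ by $E\cap(X\times Y)$, and let $X_+=\{x\in X:\rho(E_x)>0\}$.

Let $i\in A$ and $y,y'\in Y$. We claim that $k_i(x,y)=k_i(x,y')$ for almost every $x\in X_+\cap E^y\cap E^{y'}$. If not, there are disjoint cells $P,P'$ and a Borel subset $X'$ of this set, with $\lambda(X')>0$, on which $k_i(x,y)\in P$ and $k_i(x,y')\in P'$. As $\tau(E\cap(X'\times Y))>0$, minimality gives distinct $x,x'\in X'$ with $[x'x^{-1}]\subseteq Q_i$. By Lemma~\ref{scale}, and as the $Q_l$ are disjoint, $[x'x^{-1}]$ is the smallest cell containing $k_i(x,y)$ and $k_i(x',y)$. So it lies in $P$. Using $y'$ in place of $y$, it also lies in $P'$, a contradiction.

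Write $k_A=(k_i)_{i\in A}$. By the claim and Fubini's theorem, for almost every $x\in X_+$ the map $k_A(x,\cdot)$ is essentially constant on $E_x$. The same argument applies to $B$, with the variables exchanged. So there are Borel maps $a,b$, and a Borel set $D\subseteq E\cap(X_+\times Y)$ with $\tau(E\setminus D)=0$, such that
\[ k_A(x,y)=a(x), \qquad k_B(x,y)=b(y) \qquad ((x,y)\in D). \]
Choose $x_0,y_0$ as in (\ref{eq:rect}). If $x,x'\in D^{y_0}$ are distinct, then $[x'x^{-1}]\subseteq Q_i$ for some $i\in A$, and so $k_i(x,y_0)\neq k_i(x',y_0)$ by Lemma~\ref{scale}. Thus $a$ is injective on $D^{y_0}$, and similarly $b$ is injective on $D_{x_0}$. Let $D'$ be a compact subset of $D\cap(D^{y_0}\times D_{x_0})$ with $\tau(D')>0$. A point of $k(D')$ is then determined by its coordinates in $A\cup B$. But $\omega_w(k(D'))>0$ by (\ref{eq:ac}), and therefore $A\cup B=\{1,\ldots,n\}$.

Let $w'$ be the subword of $w$ on the positions $A'=A\setminus B$. Substitute the constants $b(y_0)$ for the variables of $W$ indexed by $B$, and multiply on the right by $y_0^{-1}$. This gives a $w'$-map $W'$ with
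\[ x=W(k(x,y_0))y_0^{-1}=W'(a(x)_{A'}) \qquad (x\in D^{y_0}). \]
Let $R\subseteq D^{y_0}$ be a Borel set which is null for $W'_*\omega_{w'}$. The set $\{k\in Q:W'(k_{A'})\in R\}$ is $\omega_w$-null, and contains $k(x,y)$ whenever $(x,y)\in D$ and $x\in R$. By (\ref{eq:ac}), we get $\int_R\rho(E_x)\,d\lambda(x)=0$, and so $\lambda(R)=0$, as $R\subseteq X_+$. Hence the restriction of $\lambda$ to $D^{y_0}$ is a non-zero member of $N_{w'}$, and $\lambda\notin J$, as required.

Finally, suppose that $f\in L^1(G)\cap N_w$ is positive and non-zero. Then $f*\sigma_\alpha\in L^1(G)$, so some translate of it is not singular to $f$. This translate lies in $N_v$ for a word $v$ longer than $w$, contrary to Proposition~\ref{unique}. So $L^1(G)\subseteq J$.
\end{proof}

We can now drop the assumption of second countability, and state the decomposition.

\begin{theorem}\label{grading}
Let $G$ be a locally compact group, and let $S$ be a monoid with zero, of cardinality at most $\cont$. Then $M(G)$ has an $S$-grading in each of the following cases:
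\begin{enumerate}
\item\label{g:free} $G$ is $\sigma$-compact and has no open abelian subgroup;
\item\label{g:comm} $S$ is commutative, and $G$ is non-discrete and either $\sigma$-compact or abelian.
\end{enumerate}
In the first case, if $S$ has an involution, we may arrange that $M_s^*=M_{s^*}$.
\end{theorem}
\begin{proof}
Suppose first that $G$ is second countable. In case (\ref{g:free}), Propositions~\ref{unique} and~\ref{ideal} show that $M_w=N_w$ and $M_0=J$ define a grading by $\mathbb F\cup\{0\}$. This monoid maps onto $S$, and the map can be chosen to respect a given involution. In case (\ref{g:comm}), let $\mathbb A$ be the free commutative monoid on $\{0,1\}^{\mathbb N}$, and map $\mathbb F$ onto $\mathbb A$ by forgetting order and signs. For $s\in\mathbb A$, let $M_s$ be the band generated by the $N_w$ with $w$ above $s$, and let $M_0=J$. The same propositions show that this is a grading by $\mathbb A\cup\{0\}$, which maps onto $S$. In both cases we apply Lemma~\ref{perm}.

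Now let $G$ be $\sigma$-compact. By the Kakutani--Kodaira theorem, see \cite[Section~2.B]{CH}, any countable intersection of neighbourhoods of $e$ contains a compact normal subgroup $L$ with $G/L$ second countable. If $G$ is non-discrete, we may take $L$ to be Haar null, and then $G/L$ is non-discrete.

If $G$ has no open abelian subgroup, then each neighbourhood of $e$ contains two elements which do not commute. So we can choose such subgroups $L_1\supseteq L_2\supseteq\cdots$ in such a way that the inverse image of each member of a countable base at the identity of $G/L_r$ contains two elements whose commutator is not in $L_{r+1}$. Let $L=\bigcap_rL_r$, a compact normal $G_\delta$ subgroup, so that $G/L$ is second countable. An open subgroup of $G$ which contains $L$ contains some $L_r$, and so is not abelian modulo $L$. Thus $G/L$ has no open abelian subgroup.

In each case Lemma~\ref{perm} lifts the grading to $M(G)$, compatibly with involutions. It also deals with abelian groups, as they have open $\sigma$-compact subgroups.
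\end{proof}

\section{Quotients}\label{sec:quot}

\begin{theorem}\label{main}
For a $\sigma$-compact locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item\label{m:one} $G$ has no open abelian subgroup;
\item\label{m:two} every unital Banach algebra of cardinality at most $\cont$ is isometrically isomorphic to a quotient of $M(G)$;
\item\label{m:three} every compact semitopological monoid with zero, of density at most $\cont$, is a quotient of $K_\wap$;
\item\label{m:four} every compact topological monoid with zero, of density at most $\cont$, is a quotient of $K_\ap$.
\end{enumerate}
When these hold, and the algebra in (\ref{m:two}) has an isometric involution, the quotient map can be taken to be a $*$-homomorphism.
\end{theorem}
\begin{proof}
Assume (\ref{m:one}). The closed unit ball $S$ of a unital Banach algebra $\mc A$ is a monoid with zero. If $|\mc A|\leq\cont$, then Theorem~\ref{grading} gives $\Pi:M(G)\rightarrow\ell^1(S)$. Compose this with the homomorphism $\ell^1(S)\rightarrow\mc A$, $\delta_s\mapsto s$. The result maps the closed unit ball onto the closed unit ball, and respects the involutions if the grading does. This proves (\ref{m:two}) and the final claim. A compact monoid as in (\ref{m:three}) or (\ref{m:four}) has a dense submonoid of cardinality at most $\cont$ which contains the zero, so Lemma~\ref{semigp} applies.

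Conversely, let $\Sigma=\{1,e_{12},e_{23},e_{13},0\}$, a monoid of $3\times3$ matrices, and let $\mc A$ be its linear span. Each of (\ref{m:two}), (\ref{m:three}) and (\ref{m:four}) gives a bounded homomorphism $\pi$ of $M(G)$ onto $\mc A$. For (\ref{m:three}), take the composition $M(G)\rightarrow M(K_\wap)\rightarrow\ell^1(\Sigma)\rightarrow\mc A$, which has dense range; similarly for (\ref{m:four}). Each $\pi(\delta_g)$ is a scalar plus a nilpotent, and its positive and negative powers are bounded, so it is a scalar. If $U$ is an open subgroup, then the translates of $M(U)$ span a dense subspace of $M(G)$, and so $\pi(M(U))=\mc A$. As $\mc A$ is not commutative, $U$ is not abelian.
\end{proof}

Using the second case of Theorem~\ref{grading}, the same proof gives the following.

\begin{theorem}\label{main_comm}
Let $G$ be non-discrete, and either $\sigma$-compact or abelian. Then statements (\ref{m:two}), (\ref{m:three}) and (\ref{m:four}) of Theorem~\ref{main} hold for commutative algebras and commutative monoids.
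\end{theorem}

Let $G$ be second countable. Then $|M(G)|=\cont$. Also, the spectrum of $M(G)^*$ has density at most $\cont$, because every non-zero projection dominates the support projection of a probability measure. Hence the same is true of $K_\wap$ and $K_\ap$, and the cardinal $\cont$ cannot be increased. For many groups, the zero is also forced.

\begin{corollary}
Let $G$ be second countable, with no open abelian subgroup and with trivial almost periodic compactification; for example, let $G=SL_n(\mathbb R)$ with $n\geq2$. Then the quotients of $K_\wap$ are exactly the compact semitopological monoids with zero of density at most $\cont$. The quotients of $K_\ap$ are exactly those among them which are topological.
\end{corollary}
\begin{proof}
It remains only to find a zero in $K_\wap$, as $K_\ap$ is a quotient of it. Restriction to $L^1(G)$ is a $*$-homomorphism and an $M(G)$-bimodule map from $\wap(M(G))$ to $\wap(L^1(G))$, which is $\wap(G)$ by \cite{ulger}. The invariant mean on $\wap(G)$ is Haar measure on the minimal ideal of $G^\wap$, a copy of $G^\ap$; see \cite[Chapter~4]{BJM}. In our case it is therefore multiplicative. The composition is a point $z\in K_\wap$ with $\mu\delta_z=\delta_z\mu=\mu(G)\delta_z$ for $\mu\in M(G)$. By weak$^*$-density, $z$ is a zero.
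\end{proof}

Some restriction on $G$ is needed in Theorem~\ref{main_comm}, although the quotient $\mathbb C[x]/(x^2)$ of \cite{dgh} exists for all non-discrete groups.

\begin{proposition}
Let $V=(\mathbb Z/2\mathbb Z)^{\mathbb N}$, and let $G=V\rtimes\operatorname{Aut}(V)$, where the group $\operatorname{Aut}(V)$ of continuous automorphisms is given the discrete topology. Then $\mathbb C[x]/(x^3)$ is not a quotient of the Banach algebra $M(G)$.
\end{proposition}
\begin{proof}
Let $\mu$ be a continuous probability measure on $V$, and let $m$ be Haar measure. By Wiener's lemma, for each finite subgroup $F\subseteq\widehat V$, the sum of $|\hat\mu|^2$ over a coset of $F$ can be made arbitrarily small. Given $\eta>0$, build an automorphism $\beta$ of $\widehat V$ by going back and forth between finite subgroups, at each step matching the next required coset with one on which this sum is small. We can thus arrange that
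\[ \sum_{\gamma\neq0}|\hat\mu(\gamma)|^2|\hat\mu(\beta\gamma)|^2<\eta^2. \]
By Plancherel's theorem, there is $g\in G$ with $\|\mu*\delta_g*\mu*\delta_{g^{-1}}-m\|<\eta$.

Suppose that $\pi:M(G)\rightarrow\mathbb C[x]/(x^3)$ is a bounded surjective homomorphism. As before, point masses map to scalars, and $\pi(M(V))$ is the whole algebra. By the above, $\pi(\mu)^2=\pi(m)$, which is $0$ or $1$. So $\pi(\mu)$ lies in the span of $1$ and $x^2$. The same is then true of all of $\pi(M(V))$, a contradiction.
\end{proof}

\section{Structure semigroup}\label{sec:structure}

Following \cite[Section~3.1]{daws2}, let $X_G$ be the closed linear span of the characters of $M(G)$, and let $\p(M(G))$ be the closure of the set of $F\in M(G)^*$ for which $\mu\mapsto\mu\cdot F$ has finite rank. Such an $F$ is a coefficient of a bounded finite-dimensional representation, namely that on $M(G)\cdot F$. We have inclusions of C$^*$-algebras
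\[ X_G\subseteq\p(M(G))\subseteq\ap(M(G)), \]
whose spectra are $S(G)$, $K_\p$ and $K_\ap$. For discrete $G$, the second inclusion is an equality by the approximation theorem of Bohr and von Neumann.

The logarithmic function in the next proof is adapted from Lawson's example \cite{lawson} of a compact semilattice with no non-constant continuous homomorphism to an interval.

\begin{theorem}\label{bohr}
Let $G$ be non-discrete, and either $\sigma$-compact or abelian. There is $F\in\ap(M(G))$ with $0\leq F\leq1$ whose distance from $\p(M(G))$ is $1/2$.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the disjoint union of sets $\Lambda_i$ with $|\Lambda_i|=2^{i^2}$, for $i\geq1$. Let $S$ be the monoid of all subsets of $\Lambda$ under union, whose zero is $\Lambda$. For $A\in S$, set
\[ f_i(A)=\min\big\{1,\ i^{-1}\log_2\max(1,|A\cap\Lambda_i|)\big\}, \qquad f(A)=\sup_if_i(A). \]
Then $0\leq f_i(A\cup B)-\max\{f_i(A),f_i(B)\}\leq1/i$. Fix $n$, and let $h=\sup_{i>n}f_i$. It follows that $f(A\cup B)$ is within $1/n$ of
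\[ \max\big\{ f_1(A\cup B),\ldots,f_n(A\cup B),h(A),h(B) \big\}. \]
This depends on $A$ only through its intersection with the finite set $\Lambda_1\cup\cdots\cup\Lambda_n$ and, in a Lipschitz way, through $h(A)\in[0,1]$. So the translates of $f$ are totally bounded, and $f\in\ap(\ell^1(S))$. Take an $S$-grading of $M(G)$, by Theorem~\ref{grading}, and let $F=\Pi^*(f)\in\ap(M(G))$. Clearly $\|F-\frac12\|\leq\frac12$.

Let $F'$ be a coefficient of a bounded finite-dimensional representation $\pi$. For $x\in\Lambda$, choose a probability measure $\mu_x\in M_{\{x\}}$. There are constants $c,D$ such that, for each $i$, the bounded set of matrices $\pi(\mu_x)$ is covered by at most $c4^{iD}$ sets of diameter $4^{-i}$. So for large $i$ there are $r=2^i$ distinct points $x_1,\ldots,x_r\in\Lambda_i$ whose matrices lie in one such set. Let
\[ \lambda=\mu_{x_1}*\mu_{x_2}*\cdots*\mu_{x_r}, \qquad \rho=\mu_{x_1}^{*r}. \]
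Changing one factor at a time shows that $\|\pi(\lambda)-\pi(\rho)\|\leq\|\pi\|^22^{-i}$. However, $\ip{F}{\lambda}=f(\{x_1,\ldots,x_r\})=1$, while $\ip{F}{\rho}=f(\{x_1\})=0$. Letting $i\rightarrow\infty$ gives $2\|F-F'\|\geq1$, as required.
\end{proof}

To treat the first inclusion, we need measures on thin sets whose products are absolutely continuous; compare K\"orner's work \cite{korner} on the circle. Call a compact subset $L$ of a group a \emph{$B_2$-set} if it contains no four distinct points with $z_1z_2^{-1}=z_3z_4^{-1}$. Then $L\cap gL$ has at most three points for $g\neq e$. So if $\lambda,\rho$ are positive continuous measures, then $\rho(x^{-1}L)>0$ for only countably many $x$, and hence
\begin{equation}\label{eq:b2} (\lambda*\rho)(L)=\int\rho(x^{-1}L)\,d\lambda(x)=0. \end{equation}
This observation, and the point derivation used below, follow \cite{dgh}.

\begin{lemma}\label{b2}
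Let $H$ be a second countable non-discrete locally compact group, and let $n\geq2$. There are continuous probability measures $\nu_1,\ldots,\nu_n$ on $H$, each carried by a $B_2$-set, with $\nu_i*\nu_j\in L^1(H)$ for $i\neq j$.
\end{lemma}
\begin{proof}
Call a compact set \emph{$r$-good} if it contains no solution of $z_1z_2^{-1}=z_3z_4^{-1}$ whose points are at mutual distance at least $1/r$. By compactness, an $r$-good set has an $r$-good neighbourhood.

Start with probability densities $f_1,\ldots,f_n$, carried by the interiors of compact sets $L_1,\ldots,L_n$. At step $r$, we modify $f_i$ and $L_i$, where $i\equiv r$ modulo $n$. A finite independent sample from $f_i$ is almost surely a $B_2$-set, and the empirical measures converge weak$^*$ to $f_i$. Spreading out their atoms slightly, we see that $f_i$ is a weak$^*$-limit of probability densities $f_i'$, each carried by the interior of an $r$-good set $L_i'\subseteq L_i$. The maps $x\mapsto\delta_x*f_j$ and $x\mapsto f_j*\delta_x$ are norm continuous on $L_i$. So we can choose $f_i'$ with
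\[ \|f_i'*f_j-f_i*f_j\|_1<2^{-r}, \qquad \|f_j*f_i'-f_j*f_i\|_1<2^{-r} \qquad (j\neq i). \]
Replace $f_i$ and $L_i$ by $f_i'$ and $L_i'$.

Let $(\nu_1,\ldots,\nu_n)$ be a weak$^*$-cluster point of the resulting tuples. Each $\nu_i$ is a probability measure on the intersection of the successive sets $L_i$, which is a $B_2$-set. For $i\neq j$, the products $f_i*f_j$ converge in $L^1(H)$. Their limit is $\nu_i*\nu_j$, as convolution is jointly weak$^*$-continuous on the probability measures on a compact set. Finally, $B_2$-sets are Haar null by (\ref{eq:b2}), so each $\nu_j$ is singular. Hence no $\nu_i$ can have an atom.
\end{proof}

\begin{theorem}\label{taylor}
For every non-discrete locally compact group $G$, we have that $X_G\neq\p(M(G))$.
\end{theorem}
\begin{proof}
There are a second countable non-discrete locally compact group $H$ and a continuous injective homomorphism $H\rightarrow G$. Indeed, if $G$ is not totally disconnected, then it has a non-trivial one-parameter subgroup, see \cite{MZ}. Otherwise $G$ has an infinite compact subgroup, and so, by Zelmanov's theorem \cite{zelmanov}, an infinite compact abelian subgroup. The dual of this has a countably infinite quotient, which corresponds to an infinite compact metrisable subgroup. We regard $M(H)$ as a subalgebra of $M(G)$.

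Let $B$ be the band of continuous measures on $G$ which are singular to every product of two continuous measures. Let $\ip{F}{\mu}$ be the total mass of the component of $\mu$ in $B$, and let $\varphi(\mu)$ be the total mass of the atomic part of $\mu$. As $B$ is invariant under left and right translations,
\[ \ip{F}{\lambda*\rho}=\varphi(\lambda)\ip{F}{\rho}+\ip{F}{\lambda}\varphi(\rho) \qquad (\lambda,\rho\in M(G)), \]
so that $F\in\p(M(G))$.

Let $F'$ be a linear combination of characters $\chi_1,\ldots,\chi_{n-1}$, and choose $\nu_1,\ldots,\nu_n$ by Lemma~\ref{b2}. A character which vanishes on $L^1(H)$ is non-zero on at most one $\nu_i$. So there is $\nu=\nu_i$ which is killed by every $\chi_l$ that vanishes on $L^1(H)$. Let $(u_r)$ be an approximate identity for $L^1(H)$ consisting of probability densities. Each of the other $\chi_l$ satisfies $\chi_l(u_r)\rightarrow1$. Hence $\ip{F'}{\nu-u_r*\nu}\rightarrow0$. However, $\nu\in B$ by (\ref{eq:b2}), and so $\ip{F}{\nu-u_r*\nu}=1$ for all $r$. Thus $\|F-F'\|\geq1/2$, and $F\notin X_G$.
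\end{proof}

For discrete $G$, the algebra $X_G$ is the closed span of the one-dimensional characters of the compact group $G^\ap$. So the question from \cite{DLS} has the following complete answer.

\begin{corollary}
For a locally compact group $G$, we have that $X_G=\ap(M(G))$ if and only if $G$ is discrete and $G^\ap$ is abelian.
\end{corollary}

\section{Recovering the group}

We have seen that very different groups can give semigroups $K_\wap$ with the same quotients. We finish by showing that the semigroups themselves are different. Here $G$ and $H$ are arbitrary locally compact groups. The first result is close to Greenleaf's description \cite{greenleaf} of contractive homomorphisms of group algebras.

\begin{proposition}\label{morphism}
Let $T:C_0(H)\rightarrow M(G)^*$ be a $*$-homomorphism, and define $\Psi:M(G)\rightarrow M(H)$ by $\ip{\Psi(\mu)}{f}=\ip{T(f)}{\mu}$. Suppose that $\Psi$ is multiplicative and preserves probability measures. Then $\Psi=\theta_*$ for a continuous homomorphism $\theta:G\rightarrow H$.
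\end{proposition}
\begin{proof}
Each $\Psi(\delta_g)$ is a character of $C_0(H)$, say $\delta_{\theta(g)}$, and $\theta$ is a homomorphism. Restricting $T(f)$ to $L^1(G)$ gives a non-zero $*$-homomorphism $R:C_0(H)\rightarrow L^\infty(G)$. Choose $h\in H$ at which every member of $\ker R$ vanishes. Given an open neighbourhood $O$ of $h$, choose $f,f'\in C_0(H)$ with values in $[0,1]$, vanishing off $O$, with $f(h)>0$ and $ff'=f$. Then $R(f)\neq0$ and $R(f)R(f')=R(f)$. So there is a probability density $v\in L^1(G)$ with $\ip{R(f')}{v}=1$, and hence $\Psi(v)$ is carried by $O$.

For $g$ near $e$, we have $\|\delta_{\theta(g)}*\Psi(v)-\Psi(v)\|\leq\|\delta_g*v-v\|<2$, so that $\theta(g)\in OO^{-1}$. Thus $\theta$ is continuous. Applying $\Psi$ to the Bochner integral $\mu*v=\int\delta_g*v\,d\mu(g)$ gives $\Psi(\mu)*\Psi(v)=\theta_*(\mu)*\Psi(v)$. As $O$ shrinks, $\Psi(v)\rightarrow\delta_h$ weak$^*$, and so $\Psi(\mu)=\theta_*(\mu)$.
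\end{proof}

In particular, every morphism $M(H)^*\rightarrow M(G)^*$ of commutative Hopf von Neumann algebras comes from a continuous group homomorphism, contrary to the expectation in \cite[Section~3]{daws2}.

\begin{theorem}
If $K_\wap(G)$ and $K_\wap(H)$ are isomorphic as semitopological semigroups, then $G$ and $H$ are isomorphic as topological groups.
\end{theorem}
\begin{proof}
We first show that the invertible elements of $K_\wap(G)$ are the characters $\delta_g$, for $g\in G$. The projection $P:M(G)\rightarrow\ell^1(G)$ is a homomorphism, so $P^*(c_0(G))\subseteq\wap(M(G))$, and $P$ extends to a weak$^*$-continuous unital homomorphism $M(K_\wap)\rightarrow\ell^1(G)$. An invertible $u\in K_\wap$ has non-zero image, so $u$ does not vanish on some $P^*(1_{\{g\}})$. As $FP^*(1_{\{g\}})=\ip{F}{\delta_g}P^*(1_{\{g\}})$ for all $F$, it follows that $u=\delta_g$.

An isomorphism $K_\wap(G)\rightarrow K_\wap(H)$ therefore restricts to a group isomorphism $\theta:G\rightarrow H$. Let $T:\wap(M(H))\rightarrow\wap(M(G))$ be the associated $*$-isomorphism. Recall that $C_0(H)\subseteq\wap(M(H))$, and define $\Psi$ from $T|_{C_0(H)}$ as above. Then $\Psi(\delta_g)=\delta_{\theta(g)}$, and $\Psi$ is the composition of the homomorphisms
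\[ M(G)\rightarrow M(K_\wap(G))\rightarrow M(K_\wap(H))\rightarrow M(H). \]
The functional $p:\mu\mapsto\Psi(\mu)(H)$ is thus multiplicative, and so belongs to $\wap(M(G))$. It is also the weak$^*$-limit of the image under $T$ of a contractive approximate identity of $C_0(H)$. So $(1-p)T(f)=0$, and hence $T^{-1}(1-p)f=0$, for all $f\in C_0(H)$. As $C_0(H)$ is weak$^*$-dense in $M(H)^*$, we conclude that $p=1$. So $\Psi$ preserves probability measures, and $\theta$ is continuous by Proposition~\ref{morphism}. By symmetry, so is $\theta^{-1}$.
\end{proof}

\begin{thebibliography}{99}
\normalsize

\bibitem{BJM} J.\,F. Berglund, H.\,D. Junghenn, P. Milnes, \emph{Analysis on semigroups} (Wiley, New York, 1989).

\bibitem{CH} Y. Cornulier, P. de la Harpe, \emph{Metric geometry of locally compact groups} (European Mathematical Society, Z\"urich, 2016).

\bibitem{dgh} H.\,G. Dales, F. Ghahramani, A.\,Ya. Helemskii, ``The amenability of measure algebras'', \emph{J. London Math. Soc.} 66 (2002) 213--226.

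\bibitem{DLS} H.\,G. Dales, A.\,T.-M. Lau, D. Strauss, ``Second duals of measure algebras'', \emph{Dissertationes Math.} 481 (2012) 1--121.

\bibitem{daws1} M. Daws, ``Weakly almost periodic functionals on the measure algebra'', \emph{Math. Z.} 265 (2010) 285--296.

\bibitem{daws2} M. Daws, ``Characterising weakly almost periodic functionals on the measure algebra'', \emph{Studia Math.} 204 (2011) 213--234; arXiv:0904.0436, whose numbering we follow.

\bibitem{greenleaf} F.\,P. Greenleaf, ``Norm decreasing homomorphisms of group algebras'', \emph{Pacific J. Math.} 15 (1965) 1187--1219.

\bibitem{korner} T.\,W. K\"orner, ``Fourier transforms of measures and algebraic relations on their supports'', \emph{Ann. Inst. Fourier (Grenoble)} 59 (2009) 291--310.

\bibitem{lawson} J.\,D. Lawson, ``Lattices with no interval homomorphisms'', \emph{Pacific J. Math.} 32 (1970) 459--465.

\bibitem{MZ} D. Montgomery, L. Zippin, \emph{Topological transformation groups} (Interscience, New York, 1955).

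\bibitem{neufang} M. Neufang, ``Topological invariant means on almost periodic functionals: solution to problems by Dales--Lau--Strauss and Daws'', \emph{Proc. Amer. Math. Soc.} 145 (2017) 3595--3598.

\bibitem{taylor} J.\,L. Taylor, ``The structure of convolution measure algebras'', \emph{Trans. Amer. Math. Soc.} 119 (1965) 150--166.

\bibitem{ulger} A. \"Ulger, ``Continuity of weakly almost periodic functionals on $L^1(G)$'', \emph{Quart. J. Math. Oxford} 37 (1986) 495--497.

\bibitem{var} N.\,Th. Varopoulos, ``A direct decomposition of the measure algebra of a locally compact abelian group'', \emph{Ann. Inst. Fourier (Grenoble)} 16 (1966), no.~1, 121--143.

\bibitem{zelmanov} E.\,I. Zelmanov, ``On periodic compact groups'', \emph{Israel J. Math.} 77 (1992) 83--95.

\end{thebibliography}

\end{document}
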